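\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lo}{\underline{v}}
\newcommand{\hi}{\overline{v}}
\newcommand{\floor}{\underline{\pi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Profit}{Profit}
\DeclareMathOperator{\vex}{vex}
\DeclareMathOperator{\Sh}{Sh}

\title{Lemons at Auction:\\ Information Design with Any Number of Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller faces any number of buyers who have a common value for one object. Her
cost may be correlated with that value in any way, and she may use any
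mechanism. I derive a formula for the lowest optimal profit across information
structures. When gains from trade are commonly known, the formula delivers the
whole Pareto frontier: the buyers can obtain all surplus above this floor, with
efficient trade at a posted price. With one buyer, the floor is the quantity that
Kartik and Zhong's payoff characterization leaves undetermined beyond affine
costs. For convex costs I construct it, and the buyer-optimal signal, explicitly.
The number of buyers the seller needs to secure a given share of the surplus
grows as the inverse square of the gains from trade.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
When a seller's cost of parting with an object is correlated with its value to
buyers, the division of surplus depends on what the buyers know. An analyst
seldom observes this, and a platform or regulator may be able to change it. Both
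would like to know which outcomes are possible as information varies.

\citet{KZ} answer this question for one buyer and a posted price. If the buyer
can draw inferences from the price, only feasibility and individual rationality
restrict payoffs. If he cannot, payoffs fill a triangle whose base is the lowest
profit to which information can hold an uninformed seller. The prediction turns
on this floor, since the buyer's best payoff is total surplus minus the floor.
They compute it when cost is affine in value, and they note that they lack a
general formula.

A second limitation is the single buyer. Loan pools, securities and mineral
rights are typical lemons, and they are typically sold to competing buyers under
rules the seller chooses. She can then check one buyer's report against
another's, and the buyers' signals may be correlated in any way. It is not
evident what the floor becomes, or that the information best for buyers is still
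efficient and still worst for the seller. With private values and two buyers,
buyer-optimal and seller-worst information can already differ \citep{CY}. This
paper resolves both issues for a common value.

\paragraph{Summary of results.}
There are $N\ge1$ buyers with common value $v$, and the seller's cost is $c$. She
knows the information structure and responds with an optimal mechanism.
Theorem~\ref{thm:floor} shows that her lowest profit across information structures is
\begin{equation}\label{eq:main}
\floor_N=\min_{W}\ \max_{B}\ \Big\{\E\big[(v-c)\one_{\{W\in B\}}\big]-\int_B J_N(H(y))\,dy\Big\}.
\end{equation}
Here $W$ ranges over posterior means of $v$ from a single experiment, $H$ is the
distribution function of $W$, and $B$ ranges over sets of posterior means. The
function $J_N$ is explicit and concave, with $J_1(u)=1-u$. The first term is the
surplus from trading on $B$, and the second is the information rent that this
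trade concedes. The formula holds for every compactly supported distribution of
$(v,c)$, even if trade is sometimes inefficient. It reduces a problem about $N$
correlated signals and arbitrary mechanisms to a convex program in one scalar
signal.

Theorem~\ref{thm:frontier} assumes $v\ge c$ and characterizes the Pareto
frontier; see Figure~\ref{fig:frontier}. Every division of the full surplus $S$
that gives the seller at least $\floor_N$ and each buyer at least zero can be
implemented. Thus the outcome best for buyers is efficient and is worst for the
seller, however many buyers there are and whatever form selection takes. Each
point on the frontier is reached with independent signals, under which an optimal
auction is a posted price that every buyer accepts.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[blue!12] (0,4)--(2.5,1.5)--(0,1.5)--cycle;
\draw[->] (0,0)--(5,0) node[right]{$\sum_j\pi_j$};
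\draw[->] (0,0)--(0,4.6) node[above]{$\pi_s$};
\draw[gray] (0,4)--(4,0);
\draw[dashed] (0,1.5) node[left]{$\floor_N$}--(2.5,1.5);
\draw[very thick,blue] (0,4) node[left,black]{$S$}--(2.5,1.5);
\fill (2.5,1.5) circle (2pt) node[above right]{\small buyer-optimal and seller-worst};
\end{tikzpicture}
\caption{Payoffs when $v\ge c$. All implementable payoffs lie in the shaded
region, and every point on the thick segment is implementable.}
\label{fig:frontier}
\end{figure}

Theorem~\ref{thm:one} returns to one buyer. It identifies $\floor_1$ with Kartik
and Zhong's floor and solves the program for every Lipschitz convex cost
function. The optimal signal is built from the bottom up, with each realization
pooling the closest values that lower realizations have not used. The floor is
then determined by one scalar integral equation.

Corollary~\ref{cor:many} measures how much competition it takes to overcome
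adverse selection. Fix the distribution of $v$. The seller is sure of nearly all
the surplus when $NS^2$ is large, and she can be held to nearly none of it when
$NS^2$ is small. The second regime cannot occur with a known cost.

\paragraph{Related literature.}
The study of payoff sets across information structures follows \citet{BBM15}.
For one buyer and a known cost, \citet{RS} find the buyer-optimal signal, and
\citet{Du} finds a mechanism that guarantees the corresponding profit.
\citet[Theorem 2 and Proposition 2]{KZ} extend the payoff triangle to
interdependent values and the formula to affine costs. \citet{BBM24} use the term
``alignment'' for the efficiency of buyer-optimal outcomes.

For several buyers the closest paper is \citet{BD21}, which builds on
\citet{BBM16} and \citet{Du}. Brooks and Du solve the common-value problem with a
known cost. I take from them the independent exponential signals whose sum is a
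sufficient statistic, the proportional auction, and the device of adding up
bidders' first-order conditions. Lemmas~\ref{lem:rent} and~\ref{lem:auction} are
versions of their arguments with a state-dependent cost. With a known cost,
$\floor_N$ is their profit guarantee, and efficiency can be read off their
construction. \citet{BD24} show that the best guarantee equals the lowest optimal
profit in a much wider class of auction problems, by taking limits of linear
programs with $N$-dimensional signal spaces.

The explicit solutions just mentioned all rest on the fact that the distribution
of posterior means determines payoffs. This fails once cost is not affine in
value, because it then matters which states are pooled to produce each mean. The
new steps here are formula \eqref{eq:main} and a two-sided pooling argument that
works for any cost. The latter extends the garbling in Kartik and Zhong's proof
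of their Theorem 2.

Theorem~\ref{thm:one} uses the shadow measure and left-curtain coupling of
\citet{BJ}, together with the formula of \citet{BHN}. Related pooling patterns
arise, for other objectives, in \citet{KCW} and in the preprint \emph{Persuasion
in Lemons Markets} (arXiv:2510.01413).

Section~\ref{sec:model} sets up the model and Section~\ref{sec:results} states
the theorems. Section~\ref{sec:discussion} discusses the effect of competition
and the limits of the results. Proofs are in the Appendices.

\section{Model}\label{sec:model}

\subsection{Primitives}

Seller has one object and faces $N\ge1$ buyers. All parties are risk neutral and
have quasilinear payoffs. The state $\theta=(v,c)$ has distribution $\mu$ with
compact support $\Theta\subset\R^2$. Each buyer values the object at $v$, and
parting with it costs Seller $c$. Let $F$ be the distribution of $v$, and let
$I=[\lo,\hi]$, with $\lo<\hi$, be the convex hull of its support. Let
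$S=\E[v-c]$. The following condition is imposed only where stated.

\begin{condition}\label{cond}
$v\ge c$ on $\Theta$, and $S>0$.
\end{condition}

An \emph{information structure} $\tau$ consists of Polish signal spaces
$T_1,\dots,T_N$ and a joint distribution of $(\theta,t_1,\dots,t_N)$ with
marginal $\mu$ on $\theta$. Buyer $j$ observes $t_j$. Seller knows $\tau$ and
observes no signal; Remark~\ref{rem:informed} relaxes this.

\subsection{Mechanisms and Equilibria}

A \emph{mechanism} gives each buyer a Polish message space. It maps message
profiles measurably to allocation probabilities $q_j\ge0$, with
$q=\sum_jq_j\le1$, and to bounded payments $r_j$. Each buyer has an opt-out
message that yields $q_j=r_j=0$. An \emph{equilibrium} is a Bayes--Nash
equilibrium. Its payoffs are
\[
\pi_j=\E[vq_j-r_j],\qquad \pi_s=\E\Big[\sum_j r_j-cq\Big].
\]
Let $\Profit(\tau)$ be the supremum of $\pi_s$ over mechanisms and equilibria.

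So that Seller can evaluate her options, I consider information structures under
which every mechanism with compact message spaces and continuous rules has an
equilibrium. This holds whenever the joint distribution of signals is absolutely
continuous with respect to the product of its marginals \citep{Balder}. It
therefore holds for one buyer, for independent signals, and for countable signal
spaces with any correlation.

\subsection{Implementable Payoffs and Estimates}

A vector $(\pi_1,\dots,\pi_N,\pi_s)$ is \emph{implementable} if it arises in an
equilibrium of some mechanism under some $\tau$, and $\pi_s=\Profit(\tau)$.
Seller's \emph{floor} is
\[
\floor_N=\inf_\tau\Profit(\tau).
\]

An \emph{estimate} is a random variable $W$, jointly distributed with the state,
such that $\E[v\mid W]=W$. Write $H$ for its distribution function and
$[w_0,w_1]$ for the convex hull of its support. Its \emph{surplus measure} is
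$\Sigma_W(B)=\E[(v-c)\one_{\{W\in B\}}]$.

Let $g(x)=x^{N-1}e^{-x}/(N-1)!$ be the density of a sum of $N$ independent
standard exponential variables, and let $G$ be its distribution function. Define
\[
J(u)=J_N(u)=g(G^{-1}(u))\quad\text{for }u\in[0,1),\qquad J(1)=0.
\]
The function $J$ is continuous and nonnegative. It is concave, because
$J'(G(x))=(N-1)/x-1$ is nonincreasing in $x$. Define a signed measure on $I$ and
the mass of its positive part by
\[
\Phi_W(dy)=\Sigma_W(dy)-J(H(y))\,dy,\qquad
\Psi(W)=\max_{B\subset I\text{ Borel}}\Phi_W(B).
\]

Each estimate generates an information structure $\tau_W$. The signals $t_j$ are
independent standard exponentials, and $X=\sum_jt_j$. Let $w(x)=H^{-1}(G(x))$,
where $H^{-1}$ is the left-continuous quantile function and $w(0)=w_0$. The state
is drawn from its conditional distribution given $W=w(X)$. Thus the buyers
together know the estimate, and each holds an independent piece of it.

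\section{Main Results}\label{sec:results}

\subsection{Seller's Floor}

\begin{theorem}\label{thm:floor}
For every $\mu$ and every $N\ge1$,
\[
\floor_N=\min_W\Psi(W).
\]
Moreover:
\begin{enumerate}
\item If $W$ attains the minimum, then $\Profit(\tau_W)=\floor_N$.
\item For each $\eps>0$ there is an auction with one-dimensional bids that gives
Seller at least $\floor_N-\eps$ in every equilibrium under every information
structure.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{app:floor}.\end{proof}

One inequality comes from $\tau_W$. Any buyer can shade his signal, so selling
when the signals sum to $x$ concedes rent at rate $w'(x)$. Measured in units of
the estimate, this rent has density $J(H(y))$. Seller can do no better than
selling exactly where surplus exceeds rent, which yields $\Psi(W)$.

The other inequality must cover all correlated signals. In a suitable
proportional auction, the buyers' incentives not to raise their bids bound profit
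below by the value of a transport problem between the state and $X$. A solution
of that problem need not order states monotonically in $X$. But concavity of $J$
implies that sorting by expected value can only raise rents, and this leads back
to $\Psi$.

Since $\Sigma_W$ and $H$ are linear in the joint distribution of $(\theta,W)$ and
$J$ is concave, minimizing $\Psi$ is a convex program. For $N=1$ it is a linear
program.

\begin{remark}\label{rem:informed}
Suppose Seller also observes a signal. She can ignore it and run the auction in
part 2. Hence her floor is unchanged, provided buyers infer nothing from her
choice of mechanism beyond what their own signals tell them. This is Kartik and
Zhong's price-independence of beliefs, and it covers any public segmentation of
the market. The frontier in the next theorem is then unchanged as well.
\end{remark}

\subsection{The Pareto Frontier}

Call an estimate \emph{saturated} if $\Sigma_W(dy)\ge J(H(y))\,dy$ on
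$[w_0,w_1]$. This says that surplus covers rent at every level of the estimate.

\begin{theorem}\label{thm:frontier}
Assume Condition~\ref{cond}. For every $N\ge1$, the Pareto frontier of the
implementable payoffs is
\[
\Big\{(\pi_1,\dots,\pi_N,\pi_s):\ \pi_j\ge0\text{ for all }j,\quad
\pi_s\ge\floor_N,\quad \pi_s+\sum_j\pi_j=S\Big\}.
\]
Moreover:
\begin{enumerate}
\item The buyers' highest implementable total payoff is
\[
S-\floor_N=\max_{W\text{ saturated}}\ \int_{w_0}^{w_1}J(H(y))\,dy .
\]
\item Every point on the frontier is implemented with independent signals and a
posted price. Each buyer is offered a fixed share of the object at that price,
and all accept.
\item If $\pi_s>\floor_N$, the signals can be chosen so that every optimal
mechanism sells with probability one, and hence gives the buyers $S-\pi_s$ in
total.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{app:frontier}.\end{proof}

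The main step is that some minimizer of $\Psi$ is saturated. Suppose surplus
falls short of rent near $y$. Take a small fraction of all estimates above $y$
and a small fraction of all estimates below $y$, and pool them at $y$. On each
side, surplus shrinks in proportion to the fraction taken. Because $J$ is concave
and nonnegative, rent shrinks by no more than that proportion. So Seller's gain
from selling does not rise away from $y$, while the surplus that arrives near $y$
is absorbed by the shortfall. A minimizer of least variance therefore has no
shortfall. The argument never refers to how cost depends on value.

Under a saturated estimate Seller has no reason to withhold the object, and she
does not care who receives it. She can do no better than to charge the expected
value of a buyer with the lowest signal. This is an inclusive posted price in the
sense of \citet{BBM20}. Adding noise to the signals traces out the rest of the
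frontier.

\subsection{One Buyer}

Let $N=1$. Suppose that cost is a convex Lipschitz function $c(v)$ on $I$. It can
then be written as
\[
c(v)=\alpha+\beta v+\int_I(y-v)^+\kappa(dy),
\]
where $\kappa=c''$ is a finite nonnegative measure.

Rank the buyer's estimates by their quantile $u$, and in this subsection let
$w(u)$ denote the estimate at quantile $u$. The price $w(u)$ earns $(1-u)w(u)$,
less the expected cost of the states assigned to higher quantiles. To lower
profit, that cost should be kept high. As cost is convex, each quantile should
therefore pool the unassigned values closest to it. I call the result the
\emph{curtain estimate} with quantile function $w$; it is defined formally in
Appendix~\ref{app:one}. The cost that remains above quantile $u$ is
\[
K_u[w]=\alpha(1-u)+\beta\Big(\E[v]-\int_0^uw(s)\,ds\Big)
+\int_I\vex\big[P_F-P^w_u\big](y)\,\kappa(dy),
\]
where $P_F(y)=\E[(y-v)^+]$, $P^w_u(y)=\int_0^u(y-w(s))^+ds$, and $\vex$ is the
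convex envelope on $I$. All prices earn the same profit $\pi$ when
\begin{equation}\label{eq:volterra}
(1-u)\,w(u)=\pi+K_u[w].
\end{equation}
This equation has a unique continuous solution $w_\pi$ on $[0,1)$, and it starts
at $w_\pi(0)=\pi+\E[c]$. Say that $\pi$ \emph{passes} if, for some
$\bar u\in[0,1]$, the stopped path $u\mapsto w_\pi(\min\{u,\bar u\})$ is the
quantile function of a mean-preserving contraction of $F$.

\begin{theorem}\label{thm:one}
Assume Condition~\ref{cond} and $N=1$.
\begin{enumerate}
\item Under every information structure, some posted price is optimal among all
mechanisms. Hence $\floor_1$ is the lowest profit of an uninformed Seller who
posts a price.
\item If cost is a convex Lipschitz function of value, then $\pi\in[0,S]$ passes
if and only if $\pi\ge\floor_1$. The curtain estimate given by the stopped path
at $\pi=\floor_1$ is buyer-optimal, with trade always occurring at the price
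$\floor_1+\E[c]$.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{app:one}.\end{proof}

By part 1, $\floor_1$ is the base $\underline\pi^{us}_s$ of the triangle in
\citet[Theorem 2]{KZ}, so \eqref{eq:main} supplies the missing formula. Part 1
also shows that, for an uninformed Seller, posted prices are without loss when
value does not determine cost, a case they leave open. By part 2, the floor can
be found by solving \eqref{eq:volterra} forward and bisecting on $\pi$. When
$\kappa=0$, the equation reduces to $(1-u)w'=w-c(w)$, which gives their affine
solution.

\section{Discussion}\label{sec:discussion}

\subsection{How Many Buyers Overcome Adverse Selection?}

Let $\sigma$ be the standard deviation of $v$, and let $d=\min_m\E|v-m|>0$.

\begin{corollary}\label{cor:many}
Assume Condition~\ref{cond}.
\begin{enumerate}
\item $\floor_N\ge S-\int_IJ(F(y))\,dy$, with equality if $W=v$ is saturated.
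\item With the left inequality asserted for $N\ge3$,
\[
1-\frac{\sigma}{S\sqrt{N-2}}\ \le\ \frac{\floor_N}{S}\ \le\ \frac{32\,NS^2}{d^2}.
\]
\end{enumerate}
\end{corollary}
\begin{proof}See Appendix~\ref{app:many}.\end{proof}

Part 1 is a closed form for markets with large gains from trade. For example, let
$v$ be uniform on $[0,1]$ and $v-c(v)\ge J(v)$ for all $v$. The buyers' highest
total payoff is then $\int g^2=\binom{2N-2}{N-1}2^{1-2N}$, whatever the shape of
$c$.

Part 2 concerns markets with small gains. Fix $F$ and a target share in $(0,1)$.
As $S\to0$, the number of buyers that Seller needs to secure this share is of
exact order $S^{-2}$, uniformly over the ways cost can depend on value. Halving
the gains from trade thus calls for about four times as many buyers. The lower
bound has the rate found by \citet{BD21}. The upper bound is specific to adverse
selection: a known cost would force $S\ge\E[v]-\lo\ge d$, making it vacuous.

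\subsection{Several Goods}

\citet{DR} show that buyer-optimal learning about several goods is efficient when
the prior is exchangeable. Without some such restriction,
Theorem~\ref{thm:frontier} does not extend to several goods.

Take one buyer with additive values for two costless goods. His values are
$(2,\eps^2)$ or $(3,\eps)$ with equal probability, where $0<\eps<1/24$. Under
full information Seller optimally charges $2$ and $\eps$. Trade is inefficient,
and the buyer gets $1/2$.

Now consider an efficient outcome, and let $z$ be the buyer's lowest posterior
probability of the high state. All types receive both goods, so they pay a common
price $p\le2+z+\eps^2+z\eps$. The posterior is at least $1/4$ with probability at
least $1/3$. Hence the separate prices $2+z$ and $\eps/4$ earn at least
$2+z+\eps/12$, and optimality requires $p$ to be at least this large. It follows
that $z\ge1/12-\eps$, so the buyer gets at most $5/12+2\eps<1/2$.

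\subsection{What Remains Open}

For $N\ge2$, I have characterized the floor and the Pareto frontier, but not
which dominated payoffs are implementable. When trade can be inefficient,
Theorem~\ref{thm:floor} still gives the floor, but I have not characterized the
frontier. Outside the cases in Theorem~\ref{thm:one} and
Corollary~\ref{cor:many}, the floor is given as the value of a convex program and
not in closed form.

\appendix
\numberwithin{equation}{section}
\bigskip
\noindent{\Large\textbf{Appendices}}

\section{Proof of Theorem~\ref{thm:floor}}\label{app:floor}

Throughout, $X$ has density $g$. Let $Z=1-(N-1)/X=-g'(X)/g(X)$. Since $Z$ is
nondecreasing in $X$, among events of a given probability $\E[Z\one_E]$ is
largest when $E$ is an upper tail of $X$. Also $\E[Z\one_{\{X>x\}}]=g(x)$. Hence
\begin{equation}\label{eq:tail}
\E[Z\one_E]\le J(1-\Pr(E))\quad\text{for every event $E$, with equality for upper tails of $X$.}
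\end{equation}
By regularity of finite Borel measures,
\begin{equation}\label{eq:test}
\Psi(W)=\sup_{a}\Big\{\E[(v-c)a(W)]-\int_Ia(y)J(H(y))\,dy\Big\},
\end{equation}
where $a$ ranges over continuous functions from $I$ to $[0,1]$. Given a joint
distribution of $(\theta,X)$, write
\[
w(x)=\E[v\mid X=x],\qquad \gamma(x)=\E[v-c\mid X=x].
\]
Under $\tau_W$ this agrees with the earlier definition of $w$.

\subsection{The upper bound}

\begin{lemma}\label{lem:rent}
Suppose the signals are independent standard exponentials, the state depends on
them only through their sum $X$, and $w$ is nondecreasing. Then every equilibrium
of every mechanism satisfies
\[
\pi_s\le\E\big[(\gamma(X)-w'(X))\,q\big],
\]
where $w'$ is the almost-everywhere derivative.
\end{lemma}
\begin{proof}
Let $q_j(t)$ and $r_j(t)$ be buyer $j$'s expected allocation and payment at the
signal profile $t$, so that $\pi_j=\E[w(X)q_j(t)-r_j(t)]$. Fix $\delta>0$. Let
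$j$ opt out when $t_j<\delta$, and otherwise act as if his signal were
$t_j-\delta$. Conditional on $t_j\ge\delta$, the variable $t_j-\delta$ is
standard exponential. So this deviation pays
$e^{-\delta}\E[w(X+\delta)q_j(t)-r_j(t)]$. As it is not profitable,
\[
(e^\delta-1)\pi_j\ge\E\big[(w(X+\delta)-w(X))q_j(t)\big].
\]
The integrand is nonnegative. Dividing by $\delta$ and applying Fatou's lemma
gives $\pi_j\ge\E[w'(X)q_j(t)]$. Finally, $\pi_s=\E[\gamma(X)q]-\sum_j\pi_j$.
\end{proof}

\begin{lemma}\label{lem:change}
Under $\tau_W$, $\E[(\gamma(X)-w'(X))^+]\le\Psi(W)$. Consequently
$\Profit(\tau_W)\le\Psi(W)$.
\end{lemma}
\begin{proof}
Here $\gamma(x)$ is a function of $w(x)$. Let $A$ be the set of $x>0$ at which
$w$ is differentiable and $w'(x)<\gamma(x)$. Let $B=w(A)$, which is Borel because
$w$ is monotone. If $A$ meets an interval on which $w$ is constant, then
$\gamma>0$ on that interval, so $A$ contains its interior. Thus $w^{-1}(B)$
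differs from $A$ by a countable set, and $\Sigma_W(B)=\int_A\gamma g$.

Since $w$ is monotone and differentiable at each point of $A$, the
change-of-variables formula gives
\[
\int_BJ(H(y))\,dy=\int_AJ(H(w(x)))\,w'(x)\,dx=\int_Aw'g .
\]
The last step uses $H(w(x))=G(x)$ whenever $w'(x)>0$. Therefore
$\Phi_W(B)=\E[(\gamma(X)-w'(X))^+]$. The second claim follows from
Lemma~\ref{lem:rent}.
\end{proof}

\subsection{The lower bound}

Let $\mathcal C$ be the set of joint distributions of $(\theta,X)$ with marginals
$\mu$ and $G$. It is convex and weakly compact. Let $\mathcal Q$ be the convex
set of smooth functions $Q:[0,\infty)\to[0,1]$ with compact support in
$(0,\infty)$. For $Q\in\mathcal Q$ and $\chi\in\mathcal C$, define
\[
\xi(x)=Q'(x)+\frac{N-1}{x}Q(x),\qquad L(Q,\chi)=\E_\chi[v\xi(X)-cQ(X)].
\]
The function $L$ is affine in each argument and continuous in $\chi$. By the
minimax theorem of \citet{Fan},
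\[
V:=\min_{\chi\in\mathcal C}\sup_{Q\in\mathcal Q}L(Q,\chi)
=\sup_{Q\in\mathcal Q}\min_{\chi\in\mathcal C}L(Q,\chi).
\]

\begin{lemma}\label{lem:auction}
For each $\eps>0$ there is a mechanism with compact intervals of bids and
continuous rules in which $\pi_s\ge V-2\eps$ in every equilibrium under every
information structure.
\end{lemma}
\begin{proof}
Choose $Q$ with $\min_\chi L(Q,\chi)>V-\eps$. By Kantorovich duality
\citep[Theorem 5.10]{Villani}, there are bounded continuous functions $\varphi$
and $h$ such that
\begin{equation}\label{eq:dual}
\varphi(\theta)\le v\xi(x)-cQ(x)+h(x)\quad\text{for all }\theta\in\Theta,\ x\ge0,
\end{equation}
and $\int\varphi\,d\mu-\int hg>V-\eps$. Replace $h$ with the smallest function
satisfying \eqref{eq:dual}. It is bounded and continuous, and it is constant near
$0$. Add a common constant to $\varphi$ and $h$ so that $\int hg=-\eps$. Then
$\int\varphi\,d\mu>V-2\eps$.

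Define $R(x)=-g(x)^{-1}\int_0^xhg$ for $x>0$, and $R(0)=0$. Differentiating $gR$
gives
\begin{equation}\label{eq:R}
R'(x)+\frac{N-1}{x}R(x)=R(x)-h(x).
\end{equation}
Moreover $R(x)/x=-\int_0^1h(xz)z^{N-1}e^{x(1-z)}dz$. Because $h$ is constant near
$0$, this ratio extends to a continuously differentiable function on
$[0,\infty)$. As $g(x)R(x)\to\eps$, there is $\bar x>0$ such that $Q=0$ and $R>0$
on $[\bar x,\infty)$.

Let each buyer bid $m_j\in[0,\bar x+1]$, and put $x=\sum_jm_j$. Set
\[
q_j=m_j\,Q(x)/x,\qquad r_j=m_j\,R(x)/x,
\]
extended continuously to $x=0$. Bidding $0$ is opting out. Buyer $j$'s payoff
$u_j=m_j(vQ(x)-R(x))/x$ is continuously differentiable in the bids, and
\eqref{eq:R} gives
\[
\sum_j\frac{\partial u_j}{\partial m_j}=v\xi(x)-R(x)+h(x).
\]
A bid of at least $\bar x$ yields a negative payoff for sure, so such bids have
probability zero in equilibrium. Each buyer can therefore add any
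$\delta\in(0,1]$ to all his bids. Letting $\delta\to0$ shows that
$\E[\partial u_j/\partial m_j]\le0$. Summing over $j$ and using \eqref{eq:dual},
\[
\pi_s=\E[R(x)-cQ(x)]\ge\E[v\xi(x)-cQ(x)+h(x)]\ge\int\varphi\,d\mu>V-2\eps.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sort}
For each $\chi\in\mathcal C$, the estimate $W=\E_\chi[v\mid X]$ satisfies
$\Psi(W)\le\sup_QL(Q,\chi)$.
\end{lemma}
\begin{proof}
Write $\bar L=\sup_QL(Q,\chi)$. With $m=gQ$ we have $g\xi=m'+m$. Hence
\begin{equation}\label{eq:m}
\bar L=\sup\Big\{\int_0^\infty(wm'+\gamma m)\,dx:\ m\in C_c^\infty(0,\infty),\ 0\le m\le g\Big\}.
\end{equation}
Fix a continuous $a:I\to[0,1]$, and let $A(y)=\int_{\lo}^ya\ge0$. Take a smooth
probability density $\rho$ with compact support in $(0,1)$, and let
$\rho_\eps(s)=\rho(s/\eps)/\eps$. Define
$w_\eps(x)=\int w(x+s)\rho_\eps(s)\,ds$, and define $\gamma_\eps$ likewise. For
$k>0$ put
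\[
m_0=g\,a(w_\eps)\one_{[0,k]},\qquad m=e^{-\eps}\,m_0*\rho_\eps .
\]
Since $g(x-s)\le e^sg(x)$ for $0\le s\le x$, this $m$ is admissible in
\eqref{eq:m}. By Fubini's theorem,
$\int(wm'+\gamma m)=e^{-\eps}\int m_0(\gamma_\eps-w_\eps')$. The derivative
$w_\eps'$ is bounded, so we may let $k\to\infty$ and integrate by parts:
\begin{align*}
e^\eps\bar L&\ge\int_0^\infty g\,a(w_\eps)(\gamma_\eps-w_\eps')\,dx\\
&=\int_0^\infty g\,a(w_\eps)\gamma_\eps\,dx+g(0)A(w_\eps(0))+\int_0^\infty g'A(w_\eps)\,dx .
\end{align*}
Drop the nonnegative middle term and let $\eps\to0$. The functions $w_\eps$ and
$\gamma_\eps$ converge boundedly almost everywhere, so
\[
\bar L\ge\E[(v-c)a(W)]-\E[ZA(W)].
\]
By \eqref{eq:tail},
\[
\E[ZA(W)]=\int_Ia(y)\,\E[Z\one_{\{W>y\}}]\,dy\le\int_Ia(y)J(H(y))\,dy .
\]
Taking the supremum over $a$ and using \eqref{eq:test} completes the proof.
\end{proof}

To conclude, let $\chi^*$ attain the minimum defining $V$, and let
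$W^*=\E_{\chi^*}[v\mid X]$. For every estimate $W$,
Lemmas~\ref{lem:sort}, \ref{lem:auction} and~\ref{lem:change} give
\[
\Psi(W^*)\le V\le\floor_N\le\Profit(\tau_W)\le\Psi(W).
\]
So $W^*$ minimizes $\Psi$, and all these terms are equal at any minimizer. This
proves the formula and part 1. Part 2 is Lemma~\ref{lem:auction}.\qed

\section{Proof of Theorem~\ref{thm:frontier}}\label{app:frontier}

Identify an estimate with its joint distribution on $\Theta\times I$. Estimates
then form a convex and weakly compact set. Each expression inside the supremum in
\eqref{eq:test} is weakly continuous, because weak convergence implies
almost-everywhere convergence of distribution functions. So $\Psi$ is lower
semicontinuous, and its minimizers form a nonempty compact set.

\begin{lemma}\label{lem:saturated}
Any $W$ that minimizes $\E[W^2]$ among the minimizers of $\Psi$ is saturated.
\end{lemma}
\begin{proof}
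Suppose not. Since $\Sigma_W\ge0$, its Lebesgue decomposition gives $\delta>0$
and a Borel set $D\subset(w_0,w_1)$ of length $|D|>0$ such that
$\Phi_W(dz)\le-\delta\,dz$ on $D$. Let $\ell=\hi-\lo$, and take
$0<\eps<1/\ell$. For $y\in D$ define
\[
k_y(z)=\begin{cases}
1-\eps\,\E[(y-W)^+]&\text{if }z>y,\\
1&\text{if }z=y,\\
1-\eps\,\E[(W-y)^+]&\text{if }z<y.
\end{cases}
\]
Let $W_y$ equal $W$ with probability $k_y(W)$, and equal $y$ otherwise. The mass
that is moved is positive and has mean $y$. Hence $W_y$ is an estimate and
$\E[W_y^2]<\E[W^2]$. Its surplus measure is $k_y\Sigma_W$ plus an atom at $y$ of
size at most $\eps\ell S$. Its distribution function is
\[
H_y(z)=k_y(z)H(z)+(1-k_y(z))\one_{\{z>y\}}\qquad\text{for }z\ne y.
\]
As $J$ is concave and nonnegative, $J(H_y(z))\ge k_y(z)J(H(z))$ for $z\ne y$.

Draw $y$ uniformly from $D$, independently of everything else, and let
$\tilde W=W_y$. This is an estimate with $\E[\tilde W^2]<\E[W^2]$. Let
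$k(z)\in[1-\eps\ell,1]$ be the average of $k_y(z)$ over $y$. Averaging the
statements above and using concavity of $J$ once more,
\[
\Phi_{\tilde W}(dz)\le k(z)\,\Phi_W(dz)+\frac{\eps\ell S}{|D|}\one_D(z)\,dz .
\]
Choose $\eps$ so small that $\eps\ell S/|D|\le(1-\eps\ell)\delta$. The right side
is then nonpositive on $D$, and off $D$ it is at most the positive part of
$\Phi_W$. So $\Psi(\tilde W)\le\Psi(W)$, contradicting the choice of $W$.
\end{proof}

If $W$ is saturated, then $\Phi_W$ is nonnegative on $[w_0,w_1]$ and nonpositive
elsewhere. Thus
\begin{equation}\label{eq:sat}
\Psi(W)=S-\int_{w_0}^{w_1}J(H(y))\,dy .
\end{equation}
Together with Theorem~\ref{thm:floor} and Lemma~\ref{lem:saturated}, this gives
the displayed equality in part 1, and it shows that $\floor_N\le S$.

\paragraph{The buyer-optimal outcome.}
Fix a saturated minimizer $W$ and consider $\tau_W$. Let $p=\E[w(X-t_N)]$. Given
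shares $\omega_j\ge0$ that sum to one, offer buyer $j$ the object with
probability $\omega_j$ for a payment of $\omega_jp$. Since $w$ is nondecreasing
and the signals are independent and identically distributed,
$\E[v\mid t_j]\ge p$. So it is an equilibrium for all to accept.

For $y\in(w_0,w_1)$ let $x_y=G^{-1}(H(y))$, so that $w(x)\le y$ if and only if
$x\le x_y$. Then
\[
\E[v]-p=\int_{w_0}^{w_1}\Pr(X-t_N\le x_y<X)\,dy
=\int_{w_0}^{w_1}g(x_y)\,dy=\int_{w_0}^{w_1}J(H(y))\,dy .
\]
The middle step holds because the event is that a unit-rate Poisson process has
exactly $N-1$ arrivals by time $x_y$. By \eqref{eq:sat}, Seller earns
$p-\E[c]=\floor_N=\Profit(\tau_W)$.

\paragraph{The rest of the frontier.}
Lemma~\ref{lem:rent}, applied to this posted price, and Lemma~\ref{lem:change}
give
\[
\floor_N\le\E[\gamma(X)-w'(X)]\le\E[(\gamma(X)-w'(X))^+]\le\floor_N .
\]
So $\gamma-w'$ is nonnegative almost everywhere and has mean $\floor_N$.

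For $\lambda\in[0,1]$, modify $\tau_W$ so that with probability $\lambda$,
unobserved by anyone, the state is drawn from $\mu$ independently of the signals.
This replaces $w$ with $(1-\lambda)w+\lambda\E[v]$, and it replaces $\gamma-w'$
with $(1-\lambda)(\gamma-w')+\lambda S\ge\lambda S$. By Lemma~\ref{lem:rent}, no
mechanism earns more than $\pi_s=(1-\lambda)\floor_N+\lambda S$. If $\lambda>0$,
only mechanisms that sell with probability one can earn that much. The posted
price $(1-\lambda)p+\lambda\E[v]$ is always accepted and earns $\pi_s$. It gives
buyer $j$ the payoff $\omega_j(S-\pi_s)$.

Varying $\lambda$ and the shares implements every vector in the set displayed in
the theorem, and proves parts 2 and 3. Conversely, every implementable vector has
$\pi_j\ge0$, $\pi_s\ge\floor_N$ and $\pi_s+\sum_j\pi_j\le S$. So that set is the
Pareto frontier, and the buyers' highest total payoff is $S-\floor_N$.\qed

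\section{Proof of Theorem~\ref{thm:one}}\label{app:one}

For an estimate $W$ and a price $p\in I$, let
\[
\Pi(p)=\E[(p-c)\one_{\{W\ge p\}}]=\Phi_W([p,\hi]).
\]
The second equality uses $J(u)=1-u$. Because $\Sigma_W\ge0$, the function $\Pi$
is left-continuous and can only jump down. So it has a maximum $\Pi^*(W)$, and
$\Pi^*(W)\ge\Pi(\hi)\ge0$. Also, $\Pi^*(W)$ is the supremum of $\int a\,d\Phi_W$
over continuous nondecreasing $a:I\to[0,1]$. Hence $\Pi^*$ is lower
semicontinuous.

\paragraph{Part 1.}
Given an information structure, let $W=\E[v\mid t_1]$. Given a mechanism, let
$b(y)=\sup_m\{yq(m)-r(m)\}$ for $y\in\R$. This function is convex and
nonnegative, and its right derivative $a$ is nondecreasing with values in
$[0,1]$. In equilibrium the buyer's interim payoff is $b(W)$, and his allocation
is a subgradient of $b$ at $W$, so it is at most $a(W)$. As $v\ge c$,
\[
\pi_s\le\E[(v-c)a(W)]-\E[b(W)]\le\E[(v-c)a(W)]-\int_Ia(y)(1-H(y))\,dy=\int a\,d\Phi_W .
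\]
On $I$, the function $a$ is a mixture of the indicators $\one_{[p,\hi]}$ with
total weight at most one. So $\pi_s\le\Pi^*(W)$, and a posted price attains this
bound. In particular, $\floor_1=\min_W\Pi^*(W)$.

\paragraph{Part 2.}
For a finite measure $\eta$, let $P_\eta(y)=\int(y-z)^+\eta(dz)$. Call $\eta$
admissible if $\int f\,d\eta\le\int f\,dF$ for every nonnegative convex $f$. I
use three published facts about admissible measures. The first two are from
\citet[Lemma 4.6 and Theorem 4.8]{BJ}, and the third is from \citet{BHN}.
\begin{enumerate}
\item[(a)] Among the measures $\nu\le F$ that dominate $\eta$ in the convex
order, there is a least one in that order. It is the shadow $\Sh(\eta)$.
\item[(b)] If $\eta\le\eta'$, then $\Sh(\eta)\le\Sh(\eta')$.
\item[(c)] $P_F-P_{\Sh(\eta)}$ is the convex envelope on $\R$ of $P_F-P_\eta$.
\end{enumerate}
The measures $\eta$ and $\Sh(\eta)$ are carried by $I$ and have the same mass and
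mean. So the envelope in (c) touches $P_F-P_\eta$ at $\lo$ and at $\hi$. It
therefore agrees on $I$ with the envelope taken on $I$.

\emph{Step 1: equation \eqref{eq:volterra} has a unique solution.} Taking convex
envelopes on $I$ does not increase distances in the supremum norm. Hence $K_u[w]$
is continuous in $u$, and
\[
|K_u[w]-K_u[\tilde w]|\le(|\beta|+\kappa(I))\int_0^u|w(s)-\tilde w(s)|\,ds .
\]
Picard iteration gives a unique bounded solution on each $[0,u_0]$ with $u_0<1$,
and that solution is continuous.

\emph{Step 2: the curtain estimate minimizes profit at every price.} Let $w$ be
the quantile function of a mean-preserving contraction $H$ of $F$. Let $\eta_u$
be the image under $w$ of Lebesgue measure on $(0,u)$; it is admissible. By (a)
and (b), the measures $\Sh(\eta_u)$ increase to $F$, and $\Sh(\eta_u)$ has mass
$u$ and first moment $\int_0^uw$. So there is a joint distribution of $v$ and a
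uniform variable $U$ such that
\[
\Pr(U\le u,\ v\in\cdot\,)=\Sh(\eta_u)\quad\text{for all }u,
\]
and under it $\E[v\mid U]=w(U)$. The \emph{curtain estimate} is $w(U)$. By (c)
and the representation of $c$,
\begin{equation}\label{eq:K}
\E[c\,\one_{\{U>u\}}]=K_u[w].
\end{equation}

Now take any estimate $W$ with distribution $H$. Fix a price $p$, and let
$u=H(p-)$. The measure $\Pr(W<p,\ v\in\cdot\,)$ is at most $F$, and by Jensen's
inequality it dominates $\eta_u$ in the convex order. By (a) and convexity of
$c$,
\begin{equation}\label{eq:curtain}
\Pi(p)\ge p(1-u)-K_u[w],\quad\text{with equality for the curtain estimate.}
\end{equation}

\emph{Step 3: if $\pi\in[0,S]$ passes, then $\pi\ge\floor_1$.} Take the curtain
estimate for the stopped path $w$. As $w$ is continuous, each $p\in[w_0,w_1)$
equals $w(u)$ at $u=H(p-)\le\bar u$. By \eqref{eq:curtain} and
\eqref{eq:volterra}, $\Pi(p)=\pi$. The same holds at $w_1$, by left-continuity if
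$w_0<w_1$ and by taking $u=0$ otherwise. Lower prices earn less, and higher
prices earn zero. So $\Pi^*=\pi$, and hence $\pi\ge\floor_1$.

The price $w_0=\pi+\E[c]$ is optimal and is always accepted, so the buyer gets
$S-\pi$. If $\pi=\floor_1$, this is his highest implementable payoff.

\emph{Step 4: for $\pi\in[\floor_1,S]$, some curtain estimate has $\Pi=\pi$ on
$[w_0,w_1]$.} Minimize $\E[W^2]$ over the nonempty compact set of estimates with
$\Pi^*(W)\le\pi$. By Step 2, the minimizer can be taken to be a curtain estimate.
If $w_0=w_1$, then $S=\Pi(w_0)\le\pi\le S$, and we are done.

Otherwise, suppose $\Pi(p)<\pi$ for some $p\in(w_0,w_1)$. I claim that there is
$z<p$ with
\[
\Pr(z\le W<p)>0\quad\text{and}\quad\sup_{(z,p]}\Pi<\pi .
\]
Let $z_0\le p$ be the supremum of the support points of $W$ that are below $p$.
There is no mass in $(z_0,p)$, so $\Pi\le\Pi(p)$ on $(z_0,p]$. If $z_0<p$ and
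$z_0$ is an atom, take $z=z_0$. If not, then $\Pi(z_0)\le\Pi(p)$ and every left
neighborhood of $z_0$ has positive mass. By left-continuity, any $z$ slightly
below $z_0$ will do.

Move to $p$ a small fraction of the estimates in $[z,p)$ and a small fraction of
the estimates above $p$, in proportions that give the moved mass mean $p$. Profit
is unchanged at prices up to $z$. It changes by a uniformly small amount on
$(z,p]$. At prices above $p$ it is multiplied by a factor in $(0,1)$. So
$\Pi^*\le\pi$ still holds while $\E[W^2]$ falls, a contradiction.

Thus $\Pi=\pi$ on $(w_0,w_1)$. This extends to $w_1$ by left-continuity, and to
$w_0$ because $\Pi$ only jumps down.

\emph{Step 5: every $\pi\in[\floor_1,S]$ passes.} Take the estimate $w(U)$ from
Step 4, and let $\bar u=H(w_1-)$. For $0<u<\bar u$, put $p=w(u)<w_1$. Since
$\E[v\mid U]=w(U)$ and $v\ge c$,
\[
\pi=\Pi(p+)\le\E[(p-c)\one_{\{U>u\}}]\le\Pi(p)=\pi .
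\]
By \eqref{eq:K}, $w$ satisfies \eqref{eq:volterra} on $(0,\bar u)$, so $w=w_\pi$
there by Step 1. If $\bar u<1$, the equality $\Pi(w_1)=\pi$ reads
$(1-\bar u)w_1=\pi+K_{\bar u}[w]$. So $w_1=w_\pi(\bar u)$, and $w$ is the stopped
path.\qed

\section{Proof of Corollary~\ref{cor:many}}\label{app:many}

For any estimate, $\Psi(W)\ge\Phi_W(I)=S-\int_IJ(H(y))\,dy$. Under $\tau_W$, the
equality case of \eqref{eq:tail} gives
\[
\int_IJ(H(y))\,dy=\E[Z(w(X)-\lo)]=\E[Z(v-\lo)]=\int_I\E[Z\one_{\{v>y\}}]\,dy .
\]
By \eqref{eq:tail}, the last expression is at most $\int_IJ(F(y))\,dy$. This and
\eqref{eq:sat} prove part 1. For $N\ge3$, the variable $Z$ has mean zero and
variance $1/(N-2)$. So $\E[Z(v-\lo)]\le\sigma/\sqrt{N-2}$ by the Cauchy--Schwarz
inequality, which gives the lower bound in part 2.

For the upper bound, split the states at a median of $v$ into two events of
probability $1/2$, randomizing at the median if necessary. The conditional means
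of $v$ on these events are $\E[v]\pm d$. The conditional means of $v-c$ lie in
$[0,2S]$.

Let $s=d/(4S)$, and let $f(x)$ be $(x-N)/s$ truncated to $[-1,1]$. Put
$\psi=(f-\E[f(X)])/2$, which takes values in $[-1,1]$ and has mean zero. Give the
buyers independent standard exponential signals with sum $X$. Draw the state from
the upper event with probability $(1+\psi(X))/2$, and from the lower event
otherwise. The state then has distribution $\mu$. Moreover $w=\E[v]+d\psi$ is
nondecreasing, $\gamma\le2S$, and $w'(x)=2S$ when $|x-N|<s$. Since $X$ has mean
and variance $N$, Lemma~\ref{lem:rent} and Chebyshev's inequality give
\[
\floor_N\le2S\,\Pr(|X-N|\ge s)\le\frac{2SN}{s^2}=\frac{32NS^3}{d^2}.
\]
This completes the proof.\qed

\end{document}
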